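\documentclass{amsart}

\usepackage{amssymb, amsthm, mathtools, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{question}{Question}[section]

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\pP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oQ}{\overline{\Q}}
\newcommand{\oM}{\overline M}
\newcommand{\oL}{\overline L}
\newcommand{\ep}{\varepsilon}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bs}{\boldsymbol s}
\newcommand{\bx}{\boldsymbol x}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Small generators after base change]
{Small generators of number fields after a base change of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

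\begin{abstract}
Every number field $K$ of degree $d$ has a generator $\alpha$ with $H(\alpha)^d \ll |\Delta_K|^{1/2}$. The known improvements of the exponent $1/2$ in odd degree disappear as $d$ grows, whereas the Brill--Noether theorem for curves suggests the exponent $1/4$ after an extension of the ground field. We prove an arithmetic theorem of this kind. If $K$ has Galois group $S_d$ or $A_d$, then there is a number field $F$ of bounded degree such that $KF/F$ has almost the same normalized discriminant as $K/\Q$, and has a generator with $H(\alpha)^d \ll |\Delta_K|^{1/4 + 1/2d + \ep}$. More generally, we obtain the Brill--Noether exponent for points of $\pP^r$ outside a given hypersurface, and in that form the result is sharp up to $1/d$. For every field without a subfield of index two we obtain the exponent $3/7 + \ep$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a number field of degree $d \ge 2$ and discriminant $\Delta_K$, and $H$ is the absolute multiplicative Weil height. We call $K$ {\it primitive} if its only proper subfield is $\Q$. By the Galois group of $K$ we mean the group of its normal closure, acting on the embeddings $\sigma_1, \dots, \sigma_d$ of $K$ into $\oQ \subseteq \C$.

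Ruppert \cite[Question 2]{ruppert} asked whether $K$ always has a generator $\alpha$ with
\begin{equation}\label{rup}
H(\alpha)^d \ll_d |\Delta_K|^{1/2}.
\end{equation}
Vaaler and Widmer \cite{VW} proved this for fields with a real embedding, and Akhtari, Vaaler and Widmer \cite{AVW} proved it for a large class of totally complex fields. The general case was settled by Bhargava and Vemulapalli \cite{BV1} and, using the quasi-Riemann hypothesis, by Frei, Sofos and Widmer \cite{FSW}. In even degree the exponent $1/2$ is optimal \cite{widmer}, on account of fields with a subfield of index two. For the remaining fields the following question was raised in \cite{BV2}.

\begin{question}{\sc [Bhargava and Vemulapalli, 2026]}\label{q1}
What is the optimal exponent in {\rm (\ref{rup})} for fields of a given degree, Galois group and signature?
\end{question}

The same paper contains the following bounds.

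\begin{theorem}\label{thmBV}
If $d$ is odd, then the exponent $1/2$ in {\rm (\ref{rup})} can be replaced by $(d-1)/(2d-1)$. If $d \ge 3$ and $K$ is primitive and totally real, then it can be replaced by $(d-1)/2d$.
\end{theorem}

Under the quasi-Riemann hypothesis the second bound is proved there in every signature. Both exponents tend to $1/2$ as $d \to \infty$.

The analogy with curves suggests much more. In that analogy $\frac12 \log |\Delta_K|$ is the genus $g$, and $d \log H(\alpha)$ is the degree of a map to $\pP^1$. Thus (\ref{rup}) corresponds to the Riemann--Roch bound $g+1$ for the gonality. The Brill--Noether existence theorem \cite{KL} lowers this to $(g+3)/2$, and it gives linear series of dimension $r$ and degree about $rg/(r+1)$. It does so after an extension of the ground field. In this paper we prove an arithmetic counterpart, in which the extension has degree bounded independently of $\Delta_K$.

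For a number field $F \subseteq \oQ$ we put $K_F = K \otimes_{\Q} F$. If $\mathfrak D \subseteq O_F$ is the discriminant of the maximal order of $K_F$, we define
\begin{equation*}
\Delta_{K,F} = \bigl(N_{F/\Q}\,\mathfrak D\bigr)^{1/[F:\Q]}.
\end{equation*}
Then $\Delta_{K,F} \le |\Delta_K|$, with equality if $\Delta_F$ and $\Delta_K$ are coprime. We say that $F$ is {\it $(B,\ep)$-admissible} for $K$ if
\begin{equation}\label{adm}
[F:\Q] \le B \quad\text{and}\quad \Delta_{K,F} \ge |\Delta_K|^{1-\ep}.
\end{equation}
The second condition corresponds to the fact that an extension of constants preserves the genus. Without it we could let $F$ absorb the ramification of $K$, and the problem would be empty.

A point $\ba = (\alpha_1, \dots, \alpha_r)$ in $K_F^r$ has conjugates $\alpha_{ia} = (\sigma_i \otimes 1)(\alpha_a)$ in $\oQ$. We set
\begin{equation*}
H(\ba)^d = \prod_{i=1}^d H(1 : \alpha_{i1} : \dots : \alpha_{ir}).
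\end{equation*}
If $K_F$ is a field we identify it with $KF$, and then $H(\ba)$ is the usual height. If $\Phi$ is a polynomial over $\oQ$ in $dr$ variables $z_{ia}$, we write $\Phi(\ba)$ for its value at $z_{ia} = \alpha_{ia}$.

\begin{theorem}\label{thm1}
For integers $d \ge 3$, $r \ge 1$, $b \ge 1$, and for $\ep > 0$, there is a constant $B$ with the following property. Let $K$ have degree $d$ and Galois group $S_d$ or $A_d$, and let $\Phi \ne 0$ have degree at most $b$. Then there exist a $(B,\ep)$-admissible field $F$, linearly disjoint from $K$, and a point $\ba$ in $(KF)^r$, such that
\begin{equation}\label{main}
\Phi(\ba) \ne 0 \quad\text{and}\quad H(\ba)^d \le B\, |\Delta_K|^{\frac{r}{r+1}\left(\frac12 + \frac1d\right) + \ep}.
\end{equation}
\end{theorem}

We show in Section \ref{egs} that, for every $d$ and $r$, the theorem becomes false if $\frac{r}{r+1}(\frac12 + \frac1d)$ is replaced by a number smaller than the Brill--Noether exponent $r/(2r+2)$. So the exponent in (\ref{main}) is within $1/d$ of the optimal one. Taking $r = 1$ and $\Phi = \prod_{i<j}(z_{i1} - z_{j1})$, we obtain a generator.

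\begin{corollary}\label{cor1}
Let $K$ have degree $d \ge 3$ and Galois group $S_d$ or $A_d$, and let $\ep > 0$. Then, with $B = B(d,\ep)$, there exist a $(B,\ep)$-admissible field $F$, linearly disjoint from $K$, and $\alpha$ in $KF$, such that
\begin{equation*}
KF = F(\alpha) \quad\text{and}\quad H(\alpha)^d \le B\, |\Delta_K|^{\frac14 + \frac{1}{2d} + \ep}.
\end{equation*}
\end{corollary}

For $d \ge 5$ this exponent is smaller than those in Theorem \ref{thmBV}. With no hypothesis on the Galois group we have the following result.

\begin{theorem}\label{thm2}
Let $m$ be the largest degree of a proper subfield of $K$, and let $\ep > 0$. Then, with $B = B(d,\ep)$, there exist a $(B,\ep)$-admissible field $F$ and $\alpha$ in $K_F$ such that
\begin{equation*}
K_F = F[\alpha] \quad\text{and}\quad H(\alpha)^d \le B\, |\Delta_K|^{\frac{d}{3d-2m} + \ep}.
\end{equation*}
If $K$ is primitive, then $F$ can be taken linearly disjoint from $K$.
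\end{theorem}

If $K$ has no subfield of index two, and in particular if $d$ is odd, then $m \le d/3$ and the exponent is at most $3/7 + \ep$. Thus, after an admissible base change, a subfield of index two is the only obstruction to a saving that is independent of the degree.

We do not prove that one can take $F = \Q$, and so Question \ref{q1} itself remains open. However, the known obstructions in even degree and in degree three survive admissible base change (see Section \ref{egs}). Our theorems bound every obstruction with this property. We make no claim that $B$ is effective.

The proofs have two parts. In Lemma \ref{lemnorm} we show that a polynomial function on $K^r$ which is integral with respect to $O_K$ cannot be very small. In Theorem \ref{thmdual} we show that the absence of small polynomials forces the existence of small points. For a fixed variety, and with no condition on the points, this principle is due to Zhang \cite{zhang1} and, in its sharp form, to Balla\"y \cite{ballay}. Our variational argument is modelled on Chen's proof that the arithmetic volume is differentiable \cite{chen}. What we add is that the points have degree bounded uniformly in $K$, and are almost unramified at the primes dividing $\Delta_K$. For linear problems, the gain from extending the ground field goes back to Roy and Thunder \cite{RT}.

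Section \ref{egs} contains the lower bounds, and Section \ref{lems} the auxiliary lemmas. We prove Theorem \ref{thmdual} in Section \ref{dual}, and we deduce Theorems \ref{thm1} and \ref{thm2} in Sections \ref{pf1} and \ref{pf2}.

\section{Examples}\label{egs}

Our examples rest on a variant of Silverman's inequality \cite{silverman}. For $\gamma$ in $K$ write $\|\gamma\|_\infty = \max_i |\sigma_i(\gamma)|$. Let $\ba$ be in $K_F^r$ and put $\alpha_0 = 1$. Suppose that $\gamma_1, \dots, \gamma_d$ are in $O_K$, and that for some indices $0 \le a(j) \le r$ the products $\gamma_j \alpha_{a(j)}$ are linearly independent over $F$. Then
\begin{equation}\label{silv}
\Delta_{K,F}^{1/2} \le d!\, H(\ba)^d \prod_{j=1}^d \|\gamma_j\|_\infty.
\end{equation}
To see this, let $\delta \in F^\times$ be the discriminant of these products. Extend each absolute value $|\ |_v$ of $F$ to $\oQ$, and put $H_v = \prod_i \max_{0 \le a \le r} |\alpha_{ia}|_v$. If $v$ is archimedean, then $|\delta|_v^{1/2} \le d!\, H_v \prod_j \|\gamma_j\|_\infty$. If $v$ is finite, let $\xi \in K \otimes F_v$ generate the ideal of common denominators of $\alpha_0, \dots, \alpha_r$ in the maximal order. Its norm has absolute value $H_v^{-1}$, and the elements $\xi \gamma_j \alpha_{a(j)}$ are integral. Hence $|\delta|_v \le |\mathfrak D|_v H_v^2$. Now (\ref{silv}) follows from the product formula.

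\subsection{Quadratic extensions of a fixed field}
Fix a number field $E$ and let $K/E$ be quadratic. If $K_F = F[\alpha]$, then $1, \alpha$ is a basis of $K_F$ over $E \otimes F$. We apply (\ref{silv}) with two copies of an integral basis of $E$, and find that
\begin{equation*}
H(\alpha)^d \gg_E \Delta_{K,F}^{1/2}.
\end{equation*}
So Theorem \ref{thm2} is sharp when $m = d/2$.

\subsection{Pure cubic fields}
Let $\vartheta = p^{1/3}$ with $p$ prime, let $K = \Q(\vartheta)$, and suppose that $K_F = F[\alpha]$. If $1, \vartheta, \alpha$ are dependent over $F$, then $\alpha = u + w\vartheta$ with $u, w$ in $F$ and $w \ne 0$. In that case $1, \alpha, \vartheta\alpha$ are independent. Since $|\Delta_K| \asymp p^2$, in both cases (\ref{silv}) gives
\begin{equation*}
H(\alpha)^3 \gg \Delta_{K,F}^{1/2}\, |\Delta_K|^{-1/6}.
\end{equation*}
Hence the exponent $1/3$ found by Dubickas \cite{dubickas} for $F = \Q$ persists over admissible fields.

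\subsection{A family of monogenic fields}
Order the monic integral polynomials $x^d + c_1 x^{d-1} + \dots + c_d$ by $X = \max_i |c_i|^{1/i}$. By \cite{BSW} a positive proportion have squarefree discriminant. Almost all have Galois group $S_d$, and the proportion whose discriminant is less than $cX^{d(d-1)}$ in absolute value tends to $0$ with $c$. So there are infinitely many fields $K = \Q(\vartheta)$ with group $S_d$, with $\vartheta$ in $O_K$, and with
\begin{equation*}
\|\vartheta\|_\infty \ll_d |\Delta_K|^{1/d(d-1)}.
\end{equation*}
Write $d = k_0 + \dots + k_r$ with $0 \le k_a \le \lceil d/(r+1) \rceil$, so that $k_a - 1 \le (d-1)/(r+1)$. Let $\Phi(\ba)$ be the determinant formed from the conjugates of the $d$ elements $\vartheta^l \alpha_a$, where $0 \le a \le r$ and $0 \le l < k_a$. Then $\Phi$ has degree at most $d$, and it does not vanish at $\alpha_a = \vartheta^{k_0 + \dots + k_{a-1}}$. We have $\sum_a \binom{k_a}{2} \le \binom d2/(r+1)$. Therefore (\ref{silv}) shows that
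\begin{equation*}
H(\ba)^d \gg_d \Delta_{K,F}^{1/2}\, |\Delta_K|^{-1/(2r+2)} \ge |\Delta_K|^{\frac{r}{2r+2} - \frac{\ep}{2}}
\end{equation*}
whenever $F$ is $(B,\ep)$-admissible and $\Phi(\ba) \ne 0$. This proves the assertion made after Theorem \ref{thm1}. It gives no lower bound in Corollary \ref{cor1}, where no such $\Phi$ is imposed.

\section{Lemmas}\label{lems}

We fix $d$ and $r$, and put
\begin{equation*}
n = dr \quad\text{and}\quad G = \log|\Delta_K|.
\end{equation*}
Implied constants may always depend on $d$ and $r$. Let $1 = \lambda_1 \le \dots \le \lambda_d$ be the successive minima of $O_K$ for $\|\ \|_\infty$, attained at independent elements $\omega_1 = 1, \omega_2, \dots, \omega_d$. Then
\begin{equation}\label{mink}
\lambda_1 \cdots \lambda_d \asymp |\Delta_K|^{1/2} \quad\text{and}\quad \lambda_d \ll |\Delta_K|^{1/d}.
\end{equation}
The first estimate is Minkowski's second theorem. The second follows by transference, because a nonzero element of the inverse different has norm at least $|\Delta_K|^{-1}$ in absolute value. We also use the fact that a lattice has a basis whose norms exceed the successive minima by a factor depending only on the rank. See \cite[Chapters V and VIII]{cassels} for these results.

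Let $\beta_1, \dots, \beta_d$ be such a basis of $O_K$. On $\A^n$ we use coordinates $x_{ja}$, and also the linear forms
\begin{equation*}
z_{ia} = \sum_{j=1}^d \sigma_i(\beta_j)\, x_{ja}, \qquad z_i = (z_{i1}, \dots, z_{ir}).
\end{equation*}
We identify a point of $\A^n(F)$ with the point $\ba$ of $K_F^r$ given by $\alpha_a = \sum_j \beta_j \otimes x_{ja}$. Its conjugates are the values of the $z_{ia}$. For $N \ge 1$ we define
\begin{equation*}
\Lambda_N = \big\{P \in \Z[x] : \text{$P$ has degree at most $N$ in $z_i$ for each $i$}\big\}.
\end{equation*}
This is a saturated subgroup of $\Z[x]$ of rank $O(N^n)$, and $\Lambda_N \Lambda_{N'} \subseteq \Lambda_{N+N'}$. We let $\|P\|$ be the sum of the absolute values of the coefficients of $P$ {\it as a polynomial in the $z_{ia}$}. This norm is submultiplicative. By Cramer's rule and (\ref{mink}), each $x_{ja}$ is an element of $\Lambda_1$ with $\|x_{ja}\| \ll 1$.

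For $r = 1$ the first lemma is the classical bound for the weight of a seminvariant.

\begin{lemma}\label{lemweight}
Let $Q \ne 0$ be a complex polynomial in $z_1, \dots, z_q \in \C^r$, of degree at most $N$ in each $z_i$. Assume that $Q(z_1 + u, \dots, z_q + u) = Q(z_1, \dots, z_q)$ for all $u$ in $\C^r$. Then
\begin{equation*}
\deg Q \le \frac{r}{r+1}\, qN.
\end{equation*}
\end{lemma}

\begin{proof}
The homogeneous parts of $Q$ satisfy the same hypotheses, so we may assume that $Q$ is homogeneous of degree $e$. We write $z_{ia} = y_{ia}/y_{i0}$, and regard $Q$ as a form of degree $N$ in each set $y_{i0}, \dots, y_{ir}$. Put $E_{ab} = \sum_i y_{ia}\, \partial/\partial y_{ib}$. Use the Hermitian product for which the monomials are orthogonal and $\langle y^{\mu}, y^{\mu} \rangle = \mu!$. Then $E_{ba}$ is the adjoint of $E_{ab}$. For $1 \le a \le r$ we have $E_{0a} Q = 0$ by hypothesis, and $[E_{0a}, E_{a0}] = E_{00} - E_{aa}$. Hence
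\begin{equation*}
0 \le \sum_{a=1}^r \langle E_{a0} Q, E_{a0} Q \rangle = \sum_{a=1}^r \langle (E_{00} - E_{aa}) Q, Q \rangle = \bigl(r(qN - e) - e\bigr) \langle Q, Q \rangle. \qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lemnorm}
The inequality
\begin{equation}\label{nosmall}
\|P\| \ge \Theta^{-N} \quad\text{for all $N \ge 1$ and all $P \ne 0$ in $\Lambda_N$}
\end{equation}
holds in each of the following cases.
\begin{itemize}
\item[(i)] $d \ge 3$, the Galois group of $K$ is $S_d$ or $A_d$, and
\begin{equation*}
\Theta = d^d \bigl(\lambda_d \cdot \lambda_1 \lambda_2 \cdots \lambda_d\bigr)^{r/(r+1)}.
\end{equation*}
\item[(ii)] $r = 1$, $m$ is an integer with $1 \le m \le d/2$, and
\begin{equation*}
\Theta = d^d\, \lambda_{m+1}^{\,m - d/2} \cdot \lambda_1 \lambda_2 \cdots \lambda_d.
\end{equation*}
\end{itemize}
\end{lemma}

\begin{proof}
Introduce coordinates $y_{ja}$ by $z_{ia} = \sum_j \sigma_i(\omega_j) y_{ja}$. Since the $\omega_j$ lie in $O_K$, the polynomial $P$ has integer coefficients in these coordinates. Order the variables first by $j$ and then by $a$. Let $y_1^{\mu_1} \cdots y_d^{\mu_d}$ be the lexicographically largest monomial in $P$, where $y_j = (y_{j1}, \dots, y_{jr})$ and the $\mu_j$ are multi-indices. Put
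\begin{equation*}
\tau_s = |\mu_{s+1}| + \dots + |\mu_d|.
\end{equation*}
On the torus $|y_{ja}| = (d\lambda_j)^{-1}$ we have $|z_{ia}| \le 1$. As $\deg P \le dN$ and $\lambda_1 = 1$, Cauchy's inequality gives
\begin{equation}\label{cauchy}
1 \le \|P\| \prod_{j=1}^d (d\lambda_j)^{|\mu_j|} \le \|P\|\, d^{dN} \prod_{s=1}^{d-1} (\lambda_{s+1}/\lambda_s)^{\tau_s}.
\end{equation}

To bound $\tau_s$ we consider
\begin{equation*}
Q_s = (\partial/\partial y_1)^{\mu_1} \cdots (\partial/\partial y_s)^{\mu_s} P.
\end{equation*}
This polynomial contains the monomial $y_{s+1}^{\mu_{s+1}} \cdots y_d^{\mu_d}$, so $\tau_s \le \deg Q_s$. It has degree at most $N$ in each $z_i$, because the differential operator has constant coefficients. By the choice of the $\mu_j$ it does not depend on $y_1, \dots, y_s$. That is, $Q_s$ is invariant under translation by $W_s \otimes \C^r$, where $W_s \subseteq \C^d$ is spanned by the columns of the matrix
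\begin{equation*}
\Omega_s = \bigl(\sigma_i(\omega_j)\bigr)_{1 \le i \le d,\ 1 \le j \le s}.
\end{equation*}

In case (i) the Galois group permutes the $s \times s$ minors of $\Omega_s$ transitively up to sign. So none of them vanishes. Let $Q$ be the restriction of $Q_s$ to $z_1 = \dots = z_{s-1} = 0$. As $W_s$ projects onto the first $s-1$ coordinates, $Q_s$ is the composition of $Q$ with a linear map. Hence $Q \ne 0$ and $\deg Q_s \le \deg Q$. Next, $W_s$ contains a vector $w \ne 0$ whose first $s-1$ coordinates vanish, and no other coordinate of $w$ can vanish. The polynomial $Q(w_s z_s, \dots, w_d z_d)$ satisfies the hypotheses of Lemma \ref{lemweight}. We conclude that
\begin{equation*}
\tau_s \le \frac{r}{r+1}(d - s + 1)N.
\end{equation*}
Since $\prod_s (\lambda_{s+1}/\lambda_s)^{d-s+1} = \lambda_d \cdot \lambda_1 \cdots \lambda_d$, the assertion follows from (\ref{cauchy}).

In case (ii), some $s \times s$ minor of $\Omega_s$ is nonzero. Setting the corresponding $s$ variables equal to zero, we find in the same way that $\tau_s \le (d-s)N$. Also $W_s$ contains $(1, \dots, 1)$, so Lemma \ref{lemweight} gives $\tau_s \le dN/2$. Therefore $\tau_s \le (d-s)N - (d/2 - m)N$ for $s \le m$. Again the assertion follows from (\ref{cauchy}).
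\end{proof}

Next we measure the ramification of $F$ at the primes dividing $\Delta_K$. Let $\Q_p^{\rm nr}$ be the maximal unramified extension of $\Q_p$. Let $\rho_p(F)$ be the proportion of the embeddings $F \to \oQ_p$ whose image is not contained in $\Q_p^{\rm nr}$. We define
\begin{equation*}
R(F) = \sum_p \rho_p(F) \ord_p(\Delta_K) \log p.
\end{equation*}

\begin{lemma}\label{lemram}
We have $\log \Delta_{K,F} \ge G - R(F)$. If $K$ is primitive and $R(F) < 2^{-d} G$, then $K_F$ is a field.
\end{lemma}

\begin{proof}
If a prime $\mathfrak p$ of $F$ is unramified over $\Q$, then $O_K \otimes O_F$ is maximal at $\mathfrak p$. So $\mathfrak D$ and $\Delta_K$ have the same order at $\mathfrak p$. This gives the inequality.

Suppose that $K$ is primitive and $K_F$ is not a field. Then $\Gal(\oQ/F)$ preserves a nonempty proper subset $I$ of $\{\sigma_1, \dots, \sigma_d\}$. The stabilizer of $I$ in $\Gal(\oQ/\Q)$ has a fixed field $E \subseteq F$ of degree at most $2^d$. The elements of the Galois group of $K$ that preserve every translate of $I$ form an intransitive normal subgroup, which is trivial by primitivity. So $E$ and $K$ have the same normal closure. Hence every prime $p$ dividing $\Delta_K$ ramifies in $E$, and $\rho_p(F) \ge \rho_p(E) \ge 2^{-d}$. Thus $R(F) \ge 2^{-d} G$.
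\end{proof}

A {\it system} is a finite family $\bs = (s_0, \dots, s_q)$ of polynomials in the $x_{ja}$, not all zero. Its {\it base locus} is the set of their common zeros. The product $\bs\bs'$ of two systems consists of all the products $s_i s'_j$. We write $\bx$ for the system formed by $1$ and the $n$ coordinates $x_{ja}$. A system of the form $\bs\bx$ defines a birational map from $\A^n$ onto a subvariety of a projective space.

\begin{lemma}\label{lemgeom}
Let $k$ be an algebraically closed field. Let $\bs'$ be a system of polynomials over $k$ of total degree at most $dN$, spanning a vector space $V$. Write $\bs'\bx = (s_0, \dots, s_q)$, and let $Y \subseteq \pP^q$ be the closure of the image of $\A^n$. Then
\begin{equation}\label{degdim}
\deg Y \ge n! \dim V - O(N^{n-1}).
\end{equation}
Moreover, let $\Phi \ne 0$ be a polynomial over $k$ of degree at most $b$. Then there is a polynomial $\Psi \ne 0$ over $k$ in variables $c_{li}$, of degree $O_{N,q,b}(1)$, with the following property. If $\Psi(c) \ne 0$, then the equations
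\begin{equation}\label{cut}
\sum_{i=0}^q c_{li} s_i = 0 \qquad (1 \le l \le n)
\end{equation}
have exactly $\deg Y$ solutions in $k^n$ outside the base locus, and neither their Jacobian determinant nor $\Phi$ vanishes at any of these solutions. The implied constants do not depend on $k$.
\end{lemma}

\begin{proof}
Let $S$ be the set of leading exponents of the nonzero elements of $V$ for a monomial order. It consists of $\dim V$ lattice points in $[0, dN]^n$. So its convex hull has volume at least $\dim V - O(N^{n-1})$. Let $S'$ be the sum of $S$ and the set formed by $0$ and the unit vectors. The Hilbert function of $Y$ at $j$ is at least the cardinality of the $j$-fold sumset of $S'$. The differences of elements of $S'$ generate $\Z^n$. By Khovanskii's theorem \cite{khov}, this cardinality is therefore asymptotic to $j^n$ times the volume of the convex hull of $S'$. This proves (\ref{degdim}).

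Choose a dense open subset of $\A^n$, disjoint from the base locus and from $\Phi = 0$, that maps isomorphically onto an open subset $U$ of $Y$. By Bertini's theorem a general linear space of codimension $n$ meets $Y$ transversally in $\deg Y$ points. These points lie in $U$, and avoid the image of the rest of $\A^n$, which has dimension less than $n$. So the matrices $c$ with the stated property form a dense set. Since $\deg Y \le (dN+1)^n$, this set is defined by one of finitely many first order formulas, with the coefficients of the $s_i$ and of $\Phi$ as parameters. By elimination of quantifiers in algebraically closed fields, its complement lies in a hypersurface of bounded degree.
\end{proof}

We now recall some facts from arithmetic intersection theory (see \cite{BGS} and \cite{zhang2}). Finitely many systems in $\Z[x]$ define morphisms to projective spaces on a common normal projective variety over $\Q$ that is birational to $\A^n$. Let $\oM(\bs)$ be the pull-back of $\mathcal O(1)$ with its canonical adelic metric. Thus $\oM(\bs)$ is the adelic divisor with Green function $\log \max_i |s_i|_v$ at each place $v$. We write $M(\bs)$ for the underlying divisor. For $c \ge 0$ let $[c]$ be the zero divisor, with Green function $c$ at infinity and $0$ elsewhere. All these adelic divisors are nef, and they have the following properties.
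\begin{itemize}
\item[(I1)] $\oM(\bs\bs') = \oM(\bs) + \oM(\bs')$. The intersection product of $n+1$ nef adelic divisors is symmetric, multilinear, nonnegative, and independent of the birational model. Also $[c] \cdot \oM^{\,n} = c\, M^n$.
\item[(I2)] If $\oM_1$ and $\oM_2$ are nef, and the Green functions of $\oM_1$ are everywhere at most those of $\oM_2$, then $\oM_1^{\,n+1} \le \oM_2^{\,n+1}$. In this case we write $\oM_1 \le \oM_2$.
\item[(I3)] (The arithmetic B\'ezout inequality.) Let the $c_{li}$ in (\ref{cut}) be integers with $|c_{li}| \le T$. Let $Z$ be the set of solutions in $\oQ^{\,n}$, outside the base locus, at which the Jacobian determinant is not zero. If $\be$ is a system containing $1$, then
\begin{equation*}
\sum_{x \in Z} \log H\bigl(\be(x)\bigr) \le \oM(\bs)^n \cdot \oM(\be) + n \log\bigl((q+1)T\bigr)\, M(\bs)^{n-1} \cdot M(\be).
\end{equation*}
\item[(I4)] If $\bs$ is birational onto $Y \subseteq \pP^q$, then $M(\bs)^n = \deg Y$. Moreover $\oM(\bs)^{n+1}$ differs from the logarithmic Weil height $h(Y)$ of the Chow form of $Y$ by an amount bounded in terms of $q$ and $\deg Y$.
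\end{itemize}

The last lemma is a form of the arithmetic Hilbert--Samuel theorem that is uniform in the variety. For $Y \subseteq \pP^q$ defined over $\Q$, let $I_j$ be the lattice of integral forms of degree $j$ that vanish on $Y$. Let $h_j(Y) \ge 0$ be the logarithm of its covolume for the Euclidean norm on coefficients.

\begin{lemma}\label{lemKM}
Let $Y \subseteq \pP^q$ be geometrically integral, of dimension $n$ and degree at most $\delta$. Then for $j \ge j_0(q,\delta)$ we have
\begin{equation*}
\sum_{i=0}^{n+1} (-1)^{n+1-i} \binom{n+1}{i} h_{j+i}(Y) = h(Y) + O_{q,\delta,j}(1).
\end{equation*}
\end{lemma}

\begin{proof}
These varieties have only finitely many Hilbert polynomials. So they are rational points on finitely many Hilbert schemes, each of which is projective. Let $\pi$ be the universal family over one of them. For large $j$ the function $h_j$ is the height in the $j$th Pl\"ucker embedding. It is therefore a Weil height for the line bundle $\det \pi_* \mathcal O(j)$. By Knudsen and Mumford \cite[Theorem 4]{KM} there are line bundles $\mathcal M_0, \dots, \mathcal M_{n+1}$ such that
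\begin{equation*}
\det \pi_* \mathcal O(j) \cong \bigotimes_{l=0}^{n+1} \mathcal M_l^{\otimes \binom jl}
\end{equation*}
for all large $j$. Here $\mathcal M_{n+1}$ is the pull-back of $\mathcal O(1)$ under the morphism that sends a subscheme to its Chow form. We take the $(n+1)$st difference in $j$. The lemma follows because Weil heights are additive and functorial up to bounded functions \cite[Chapter 2]{BG}.
\end{proof}

\section{From small polynomials to small points}\label{dual}

\begin{theorem}\label{thmdual}
For $d, r, b$ and $0 < \ep < 1$ there is a constant $B$ with the following property. Assume that $K$ has degree $d$, that $|\Delta_K| \ge B$, and that {\rm (\ref{nosmall})} holds with $1 \le \Theta \le |\Delta_K|$. Let $\Phi \ne 0$ have degree at most $b$. Then there exist a number field $F$ and $\ba$ in $K_F^r$ such that
\begin{equation}\label{goal}
[F:\Q] \le B, \quad R(F) \le \ep G, \quad \Phi(\ba) \ne 0, \quad\text{and}\quad H(\ba)^d \le \Theta\, |\Delta_K|^{\ep}.
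\end{equation}
\end{theorem}

\begin{proof}
Suppose that the theorem is false. Then for each $B = 1, 2, \dots$ there is a counterexample $(K, \Theta, \Phi)$. We work along this sequence, in which $G \to \infty$, and the symbol $o(G)$ refers to it. We will find, for all late terms of a subsequence, a solution of (\ref{goal}) with $[F:\Q]$ bounded. This will be a contradiction.

\medskip
\noindent{\it Step 1: the choice of a level.}
Write the $i$th successive minimum of $(\Lambda_N, \|\ \|)$ as $e^{-\mu_i(N)}$. By a diagonal argument we may assume that $G^{-1} \log \Theta$ tends to a limit $\theta$ in $[0,1]$, that the rank of each $\Lambda_N$ is eventually constant, and that all the limits
\begin{equation*}
a_i(N) = \lim \frac{\mu_i(N)}{NG}
\end{equation*}
exist. By (\ref{nosmall}) they lie in $[-\infty, \theta]$. Define
\begin{equation*}
v_N(u) = \frac{n!}{N^n}\, \#\{i : a_i(N) > u\}, \qquad f_N(u) = \frac{n!}{N^n} \sum_i \max\{0, a_i(N) - u\}.
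\end{equation*}
The functions $v_N$ are nonincreasing, uniformly bounded, and zero for $u \ge \theta$. Also $f_N(u) = \int_u^\infty v_N$. The monomials of degree at most $N$ in the $x_{ja}$ lie in $\Lambda_N$ and have norm $O_N(1)$. So at least $N^n/n!$ of the $a_i(N)$ are nonnegative, and $f_N(-1) \ge 1$.

Put $\theta' = \theta + \ep/4$, and
\begin{equation*}
\kappa_N = \sup_{u < \theta'} \frac{f_N(u)}{(\theta' - u)^{n+1}}, \qquad \kappa = \limsup_{N \to \infty} \kappa_N.
\end{equation*}
The quotient vanishes for $u \ge \theta$, is $O\bigl((\theta' - u)^{-n}\bigr)$, and is at least $3^{-n-1}$ at $u = -1$. Hence $0 < \kappa < \infty$, and each supremum is attained at a point $t_N < \theta$ in a fixed bounded interval. Choose an infinite set $\mathcal N$ of integers along which $\kappa_N \to \kappa$ and $t_N \to t$. We put
\begin{equation*}
\ell = \theta' - t > 0 \quad\text{and}\quad v = (n+1)\kappa \ell^n > 0.
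\end{equation*}
The functions $f_N$ are uniformly Lipschitz, so
\begin{equation}\label{touch}
\lim_{N \in \mathcal N} f_N(t) = \kappa \ell^{n+1}.
\end{equation}
On the other hand,
\begin{equation}\label{barrier}
\limsup_{N \to \infty} f_N(u) \le \kappa(\theta' - u)^{n+1} \quad\text{for all $u < \theta'$}.
\end{equation}
We have $v_N(t) \ge \delta^{-1}\bigl(f_N(t) - f_N(t+\delta)\bigr)$ for $\delta > 0$. Letting first $N \to \infty$ and then $\delta \to 0$, we obtain
\begin{equation}\label{vlow}
\liminf_{N \in \mathcal N} v_N(t) \ge v.
\end{equation}

\medskip
\noindent{\it Step 2: an upper bound for self-intersections.}
Fix $N$, $q$ and a real number $w$. Suppose that for each late $K$ in the sequence we are given a system $\bs = (s_0, \dots, s_q)$ in $\Lambda_N$, birational onto its image $Y$, with $\log \max_i \|s_i\| \le wG + o(G)$. We claim that
\begin{equation}\label{upper}
\oM(\bs)^{n+1} \le (n+1)\kappa\,(N\theta' + w)^{n+1} G + o(G).
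\end{equation}

Let $\Gamma_j$ be the lattice of integral forms of degree $j$ on $\pP^q$ modulo $I_j$, with the quotient of the Euclidean norm. Its covolume is $e^{-h_j(Y)}$. Substitution of $\bs$ is an injective map from $\Gamma_j$ to $\Lambda_{jN}$. For fixed $j$ it has operator norm at most $e^{jwG + o(G)}$. So the $i$th successive minimum of $\Gamma_j$ is at least $\exp\bigl(-\mu_i(jN) - jwG - o(G)\bigr)$. Minkowski's second theorem now gives
\begin{equation}\label{hj}
0 \le h_j(Y) \le \frac{(jN)^{n+1}}{n!}\, f_{jN}(-w/N)\, G + o(G).
\end{equation}
Pass to a subsequence along which $\oM(\bs)^{n+1}/G$ tends to its upper limit, and $h_j(Y)/G$ tends to a limit $\varphi(j)$ for every $j$. We have $\deg Y \le (dN)^n$. By Lemma \ref{lemKM} and (I4), for large $j$ the $(n+1)$st difference of $\varphi$ is constant and equal to $\lim \oM(\bs)^{n+1}/G$. Therefore
\begin{equation*}
\lim \frac{\oM(\bs)^{n+1}}{G} = \lim_{j \to \infty} \frac{(n+1)!\, \varphi(j)}{j^{n+1}}.
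\end{equation*}
By (\ref{nosmall}) we have $-w/N \le \theta$. So (\ref{upper}) follows from (\ref{hj}) and (\ref{barrier}).

\medskip
\noindent{\it Step 3: a nearly extremal system.}
Fix a large $N$ in $\mathcal N$, and write $a_i = a_i(N)$. Let $P_1, P_2, \dots$ be a basis of $\Lambda_N$ with $\|P_i\| \ll_N e^{-\mu_i(N)}$. For $u$ with $v_N(u) > 0$, let $\bs_u'$ be the system formed by the polynomials
\begin{equation*}
P_i \quad\text{and}\quad \big\lceil e^{(a_i - u)NG} \big\rceil P_i, \qquad\text{for all $i$ with $a_i > u$}.
\end{equation*}
Put $\bs_u = \bs_u' \bx$ and $\oM_u = N^{-1} \oM(\bs_u)$. The members of $\bs_u$ lie in $\Lambda_{N+1}$, and have norm at most $e^{-uNG + o(G)}$. From (\ref{degdim}) and (I4) we get
\begin{equation}\label{deglow}
M_u^n \ge v_N(u) - O(1/N).
\end{equation}

Let $u' = u + 1/N$, and suppose that $v_N(u') > 0$. At a finite place the Green function of $\oM_u$ is determined by the $P_i$ with $a_i > u$. So it is at least that of $\oM_{u'}$. At infinity, each integer multiplier for $u$ is at least $e^G/2$ times the corresponding multiplier for $u'$. Hence
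\begin{equation*}
\oM_u \ge \oM_{u'} + \bigl[(G - \log 2)/N\bigr].
\end{equation*}
By (I1) and (I2) it follows that
\begin{equation*}
\oM_u^{\,n+1} \ge \oM_{u'}^{\,n+1} + (n+1) N^{-1} (G - \log 2)\, M_{u'}^n.
\end{equation*}
We add these inequalities for $u = t, t + 1/N, t + 2/N, \dots$, as long as $v_N(u') > 0$. There are $O(N)$ of them. We use (\ref{deglow}) together with
\begin{equation*}
N^{-1} \sum_{l \ge 1} v_N(t + l/N) \ge f_N(t + 1/N) \ge f_N(t) - O(1/N).
\end{equation*}
Writing $\bs = \bs_t$ and $\oM = \oM_t$ from now on, we arrive at
\begin{equation}\label{lower}
\oM^{\,n+1} \ge (n+1)\bigl(f_N(t) - O(1/N)\bigr) G - o(G).
\end{equation}

\medskip
\noindent{\it Step 4: the first variation.}
Let $\be$ be the system formed by the coefficients of
\begin{equation*}
\prod_{i=1}^d (T_0 + z_{i1} T_1 + \dots + z_{ir} T_r),
\end{equation*}
and put $\oL = \oM(\be)$. This system lies in $\Lambda_1$, it contains $1$, and its members have norm $O(1)$. By Gauss's lemma and Gelfond's inequality \cite[Section 1.6]{BG},
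\begin{equation}\label{gelf}
\log H\bigl(\be(\ba)\bigr) = d \log H(\ba) + O(1).
\end{equation}

For a positive integer $j$ we apply (\ref{upper}) to the system $\bs^j \be^N$. It lies in $\Lambda_{j(N+1)+N}$, and we may take $w = -jtN$. Dividing by $N^{n+1}$ we get
\begin{equation*}
(j\oM + \oL)^{n+1} \le (n+1)\kappa\,(j\ell + \theta' + j\theta'/N)^{n+1} G + o(G).
\end{equation*}
By (I1) the left side is at least $j^{n+1} \oM^{\,n+1} + (n+1) j^n\, \oM^{\,n} \cdot \oL$. Using (\ref{lower}) we find that, along our sequence of fields,
\begin{equation*}
\limsup \frac{\oM^{\,n} \cdot \oL}{G} \le j^{-n} \kappa\,(j\ell + \theta' + j\theta'/N)^{n+1} - j\bigl(f_N(t) - O(1/N)\bigr).
\end{equation*}
By (\ref{touch}), as $N \to \infty$ in $\mathcal N$ the right side tends to
\begin{equation*}
\kappa j^{-n} \bigl((j\ell + \theta')^{n+1} - (j\ell)^{n+1}\bigr),
\end{equation*}
and this tends to $v\theta'$ as $j \to \infty$.

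Next we apply (\ref{upper}) to the product of $\bs^j$ and the constant system $(1, |\Delta_K|^N)$. This product lies in $\Lambda_{j(N+1)}$, and we may take $w = N - jtN$. We get
\begin{equation*}
(j\oM + [G])^{n+1} \le (n+1)\kappa\,(j\ell + 1 + j\theta'/N)^{n+1} G + o(G).
\end{equation*}
Since $\oM^{\,n} \cdot [G] = G M^n$, the same computation bounds $M^n$, with $v$ in place of $v\theta'$.

Let $0 < \eta < v/2$. We choose first $j$ and then $N$ in $\mathcal N$ sufficiently large, and we keep $N$ fixed from now on. Then for all late $K$ we have
\begin{equation}\label{two}
\oM^{\,n} \cdot \oL \le (v\theta' + \eta) G \quad\text{and}\quad M^n \le v + \eta.
\end{equation}
Let $Y_0$ be the closure of the image of $\bs$ over $\oQ$. For a prime $p$ let $Y_p$ be the closure of the image of the reduction of $\bs$, over $\overline{\mathbb F}_p$. Since $\Lambda_N$ is saturated in $\Z[x]$, the $P_i$ remain linearly independent modulo $p$. In view of (\ref{degdim}) and (\ref{vlow}), we may assume that $N$ was chosen so large that
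\begin{equation}\label{allp}
\deg Y_p \ge (v - \eta) N^n \quad\text{for $p = 0$ and for every prime $p$}.
\end{equation}
By (\ref{two}) we also have $\deg Y_0 \le (v + \eta) N^n$.

\medskip
\noindent{\it Step 5: the construction of the point.}
We apply Lemma \ref{lemgeom} to $\bs$ over $\oQ$, with the given $\Phi$. We also apply it over each $\overline{\mathbb F}_p$, with $1$ in place of $\Phi$. We obtain polynomials $\Psi_0$ and $\Psi_p$, whose degrees are at most a constant $C$ independent of $K$ and $p$. Fix an integer $T \ge 2C \max\{1, \eta^{-1}\}$, and choose the $c_{li}$ independently and uniformly from $\{1, \dots, T\}$. If $p = 0$ or $p > T$, then $\Psi_p(c) = 0$ with probability at most $C/T$. Hence there is a choice of $c$ with
\begin{equation}\label{choice}
\Psi_0(c) \ne 0 \quad\text{and}\quad \sum_{\substack{p > T \\ \Psi_p(c) = 0}} \ord_p(\Delta_K) \log p \le \eta G.
\end{equation}

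Let $Z$ be the set of solutions of (\ref{cut}) in $\oQ^{\,n}$ outside the base locus. It is stable under $\Gal(\oQ/\Q)$, it has $\deg Y_0$ elements, and $\Phi$ vanishes at none of them. Each $x$ in $Z$ is a point $\ba_x$ of $K_{F}^r$, where $F = \Q(x)$, and
\begin{equation}\label{degF}
[\Q(x) : \Q] \le \#Z \le (v + \eta) N^n.
\end{equation}
The last term in (I3) is bounded independently of $K$. So (\ref{gelf}), (\ref{two}) and (\ref{allp}) give
\begin{equation}\label{avh}
\frac{1}{\#Z} \sum_{x \in Z} d \log H(\ba_x) \le \frac{v\theta' + \eta}{v - \eta}\, G + o(G).
\end{equation}

Now let $p$ be a prime with $\Psi_p(c) \ne 0$, and embed $\oQ$ in $\oQ_p$. By (\ref{allp}), the reduction of (\ref{cut}) has at least $(v - \eta) N^n$ solutions over $\overline{\mathbb F}_p$, outside the base locus, with nonzero Jacobian determinant. By Hensel's lemma they lift to distinct solutions with coordinates in $\Q_p^{\rm nr}$. These lifts lie outside the base locus, and they are algebraic over $\Q$ because they are isolated. So they belong to $Z$. Hence at most $2\eta N^n$ points of $Z$ are not defined over $\Q_p^{\rm nr}$. Since $Z$ is a union of Galois orbits, this says that
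\begin{equation*}
\sum_{x \in Z} \rho_p\bigl(\Q(x)\bigr) \le 2\eta N^n.
\end{equation*}
The primes $p \le T$ contribute $O_T(1)$ to $G$, because $\ord_p(\Delta_K)$ is bounded in terms of $d$. Together with (\ref{choice}) this shows that
\begin{equation}\label{avR}
\frac{1}{\#Z} \sum_{x \in Z} R\bigl(\Q(x)\bigr) \le \Bigl(\frac{2\eta}{v - \eta} + \eta\Bigr) G + o(G).
\end{equation}

The number $v$ was fixed before $\eta$, and $\theta' = \theta + \ep/4$. If $\eta$ was chosen small enough, then (\ref{avh}) and (\ref{avR}) show that for every late $K$ there is a point $x$ in $Z$ with
\begin{equation*}
d \log H(\ba_x) + 2\ep^{-1} R\bigl(\Q(x)\bigr) \le (\theta + \ep/2) G.
\end{equation*}
Both terms on the left are nonnegative, $\theta \le 1$, and $\log \Theta = \theta G + o(G)$. In view of (\ref{degF}), the field $F = \Q(x)$ and the point $\ba_x$ satisfy (\ref{goal}) once $B$ is large. This is the desired contradiction.
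\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{pf1}

We may assume that $\ep < 2^{-d}$. Let $\Theta$ be as in part (i) of Lemma \ref{lemnorm}. By (\ref{mink}),
\begin{equation*}
1 \le \Theta \ll |\Delta_K|^{\frac{r}{r+1}\left(\frac12 + \frac1d\right)}.
\end{equation*}
If $|\Delta_K|$ is sufficiently large in terms of $d, r, b$ and $\ep$, then $\Theta \le |\Delta_K|$ and Theorem \ref{thmdual} applies. It gives a field $F$ of bounded degree with $R(F) \le \ep G$, and a point $\ba$ that satisfies (\ref{main}). By Lemma \ref{lemram}, the field $F$ satisfies (\ref{adm}) and is linearly disjoint from $K$.

If $|\Delta_K|$ is bounded we take $F = \Q$. There is a point with coordinates $x_{ja}$ in $\{0, 1, \dots, b\}$ at which $\Phi$ does not vanish. This point has bounded height, so (\ref{main}) holds after enlarging $B$.

\section{Proof of Theorem \ref{thm2}}\label{pf2}

Again we may assume that $\ep < 2^{-d}$. Put $\gamma = d/(3d - 2m)$. The elements $\omega_1, \dots, \omega_{m+1}$ are linearly independent over $\Q$, so they lie in no proper subfield of $K$. Hence some combination $\alpha$ of them, with coefficients in $\{0, 1, \dots, \binom d2\}$, has $d$ distinct conjugates. Then $K = \Q(\alpha)$ and $H(\alpha) \ll \lambda_{m+1}$. If $|\Delta_K|$ is bounded, or if $\lambda_{m+1}^d \le |\Delta_K|^{\gamma}$, the theorem follows with $F = \Q$.

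In the remaining case we take $r = 1$, and let $\Theta$ be as in part (ii) of Lemma \ref{lemnorm}. Since $\lambda_{m+1} > |\Delta_K|^{\gamma/d}$, it follows from (\ref{mink}) that
\begin{equation*}
1 \le \Theta \ll |\Delta_K|^{\frac12 - \gamma\left(\frac12 - \frac md\right)} = |\Delta_K|^{\gamma}.
\end{equation*}
We apply Theorem \ref{thmdual} with $\Phi = \prod_{i<j}(z_{i1} - z_{j1})$. We obtain a field $F$ of bounded degree with $R(F) \le \ep G$, and an element $\alpha$ of $K_F$ with $d$ distinct conjugates and $H(\alpha)^d \ll |\Delta_K|^{\gamma + \ep}$. Thus $K_F = F[\alpha]$. By Lemma \ref{lemram} the field $F$ satisfies (\ref{adm}), and it is linearly disjoint from $K$ if $K$ is primitive.

\end{document}
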